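# Data-driven dissipativity analysis without a common storage function

Claude

*Autonomous unpublished manuscript*

In the theory of Willems [1], a linear system is dissipative for a quadratic supply rate when a linear matrix inequality (LMI) in the storage function is solvable. If only noisy measurements are available, many systems fit the data. Dissipativity of the true system can then be inferred precisely when each of them is dissipative.

Van Waarde, Camlibel, Rapisarda and Trentelman [2] treated this problem for noise bounded by a quadratic matrix inequality. Their main theorem is an LMI that is necessary and sufficient for all consistent systems to share *one* storage function. It assumes a Slater condition and an inertia condition on the supply rate. A related sufficient condition is due to Koch, Berberich and Allgöwer [3], who name parameter-dependent storage functions as a topic for future research. The conservatism of common Lyapunov functions is discussed in [4], [5]. The recent conditions for Frobenius norm noise bounds [6] again use a common storage function, while [7] concerns input-output data and dynamic supply rates.

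Without a common storage function, the problem is one of robust performance under a real, constant matrix perturbation. For stability alone, such perturbations are handled exactly by the real stability radius formula [8], which involves a second singular value; see also [9]. For performance, Hu and Qiu [10] obtained a bound that is often exact. To our knowledge, no exact counterpart has been given. Our formula contains an additional topological term. The use of eigenspace bundles to certify infeasibility of quadratic inequalities comes from the work of Agrachev and Lerario [11]; see also [12].

The contributions of this paper are as follows.

1. Under the hypotheses of [2], we give necessary and sufficient conditions for every consistent system to be dissipative, each with its own storage function (Theorem 2). They rest on a new exact S-lemma with two scalar multipliers.
2. We show that this property is decidable in polynomial time. If the supply rate has one more positive eigenvalue than [2] allows, the problem becomes coNP-hard (Theorem 3).
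3. For a common storage function, we note that the inertia and Slater conditions can both be dropped (Theorem 1).

### Notation

The inertia $\operatorname{In}(S)=(\rho_-,\rho_0,\rho_+)$ counts the negative, zero and positive eigenvalues of $S$. We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ for the spectral norm of a matrix or the $\ell_2$ norm of a signal. A *contraction* is a real matrix of norm at most one.

## Dissipativity of linear systems

Let $n,m,p\ge1$. We identify the system $x_+=Ax+Bu$, $y=Cx+Du$ with the real matrix
$$Z=\begin{bmatrix}A&B\\C&D\end{bmatrix}\in\mathbb R^{(n+p)\times(n+m)}.$$
Its *graph* is the space of vectors $(v,w)$ with $v=(x,u)$, $w=(x_+,y)$ and $w=Zv$. For real symmetric $S$ and $P$, put
$$s(u,y)=\begin{bmatrix}u\\y\end{bmatrix}^*S\begin{bmatrix}u\\y\end{bmatrix},\qquad \psi_P(v,w)=x^*Px-x_+^*Px_++s(u,y).$$
The system is *dissipative* if $\psi_P\ge0$ on its graph for some $P\ge0$. It is *strictly dissipative* if $\psi_P$ is positive definite on its graph for some $P>0$.

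The first assertion of the next lemma is the strict Kalman–Yakubovich–Popov lemma, which we prove as in [13].

**Lemma 1.** *Let $\rho_+(S)\le m$ and let $\mathcal C$ be a connected set of systems. Suppose that $s(u,y)>0$ whenever $Z\in\mathcal C$, $|\lambda|=1$ and $Z(x,u)=(\lambda x,y)$ with complex $(x,u)\ne0$. Then for each $Z\in\mathcal C$ there is a symmetric $P$ such that $\psi_P$ is positive definite on the graph of $Z$. All these matrices $P$, for all $Z\in\mathcal C$, have the same inertia.*

*Proof.* Suppose no $P$ exists for some $Z$. Convex separation gives $V\neq0$ such that $[A\ B]VV^\top[A\ B]^\top=[I\ 0]VV^\top[I\ 0]^\top$ and the supplies of the columns of $V$ have nonpositive sum. Thus $[A\ B]V=[I\ 0]VU$ with $U$ orthogonal. Applying $V$ to an orthonormal eigenbasis of $U$ gives vectors $(x,u)$, not all zero, with $Ax+Bu=\lambda x$ for some $|\lambda|=1$ and with the same total supply. This contradicts the hypothesis.

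The form $\psi_P$ has $\operatorname{rank}P+\rho_+(S)$ positive eigenvalues and is positive definite on a space of dimension $n+m$. Hence $P$ is nonsingular. For fixed $Z$ the admissible $P$ form a convex set, so they share their inertia. An admissible $P$ remains admissible near $Z$, so the inertia is constant on $\mathcal C$. ∎

## Problem formulation

As in [2], we have $T$ samples of the state, input and output of an unknown system. They are collected in
$$H_-=\begin{bmatrix}X_-\\U_-\end{bmatrix},\qquad H_+=\begin{bmatrix}X_+\\Y_-\end{bmatrix},$$
where $X_-$ and $X_+$ contain the states at times $0,\dots,T-1$ and $1,\dots,T$. A system $Z$ is *consistent* if its residual $V=H_+-ZH_-$ satisfies $[I\ V]\Phi[I\ V]^\top\ge0$. Here $\Phi$ is a given symmetric matrix with $\Phi_{22}<0$. The set of consistent systems, assumed nonempty, is
$$\Sigma=\{Z\mid [I\ Z]N[I\ Z]^\top\ge0\},\qquad N=\begin{bmatrix}I&H_+\\0&-H_-\end{bmatrix}\Phi\begin{bmatrix}I&H_+\\0&-H_-\end{bmatrix}^\top. \tag{1}$$

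**Definition 1.** The data are *informative for individual dissipativity* if every $Z\in\Sigma$ is dissipative. They are *informative for common dissipativity* if a single $P\geq 0$ works for all $Z\in\Sigma$.

The second notion is the one characterized in [2]. The first is the subject of this paper.

If $S\ge0$, both notions hold with $P=0$. Otherwise both require $H_-$ to have full row rank, by the argument of [2, Theorem 1]. Indeed, let $\eta^\top H_-=0$ with $\eta\ne0$, and choose $(x,u,y)$ with $s(u,y)<0$ and $\eta^\top(x,u)\ne0$. Adding a suitable matrix $\theta\eta^\top$ to a consistent system gives a consistent system that maps $(x,u)$ to $(x,y)$. That system is not dissipative.

We therefore assume from now on that $H_-$ has full row rank, so that $N_{22}<0$. Define
$$Z_0=-N_{12}N_{22}^{-1},\quad Q=N_{11}-N_{12}N_{22}^{-1}N_{21}\geq 0,\quad L=Q^{1/2},\quad R=(-N_{22})^{-1/2}.$$
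Completing the square in (1) gives, as in [4, Section 3],
$$\Sigma=\{Z_0+L\Delta R\mid \Delta\text{ is a contraction}\}. \tag{2}$$
The inertia and Slater conditions of [2, Theorem 3] are:

- **(H1)** $\operatorname{In}(S)=(p,0,m)$.
- **(H2)** $Q>0$.

Under (H2), let $J$ be the real symmetric matrix of the form
$$|Rv|^2-|L^{-1}(w-Z_0v)|^2 .$$
The graphs of the systems in $\Sigma$ are exactly the $(n+m)$-dimensional subspaces on which $J\ge0$. The interior points of $\Sigma$ correspond to those on which $J>0$. The following criterion is standard for real perturbations [9].

**Lemma 2.** *Under (H2), a complex vector $z=(v,w)$ satisfies $w=Zv$ for some $Z\in\Sigma$ if and only if $|z^\top Jz|\le z^*Jz$.*

*Proof.* A contraction maps one real matrix to another if and only if the Gram matrix of the first dominates that of the second. So the required $\Delta$ exists if and only if $J\ge0$ on the span of $\operatorname{Re}z$ and $\operatorname{Im}z$. The value of $J$ at $\operatorname{Re}(e^{i\theta}z)$ is $\frac12\big(z^*Jz+\operatorname{Re}(e^{2i\theta}z^\top Jz)\big)$, and the claim follows by minimizing over $\theta$. ∎

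## Main results

### Informativity with a common storage function

We start with a benchmark that needs only the classical S-lemma.

**Theorem 1.** *For arbitrary $S$ and $Q\ge0$, the data are informative for common dissipativity if and only if there exist $P\ge0$ and $\alpha\ge0$ such that*
$$\psi_P(v,Z_0v+Q\eta)-\alpha\big(|Rv|^2-\eta^\top Q\eta\big)\ge0\quad\text{for all real }v,\eta. \tag{3}$$

This is an LMI in $P$, $\alpha$ and $S$ jointly. Under (H2) it reads $\psi_P-\alpha J\ge0$.

*Proof.* By (2), the union of the graphs of the consistent systems is $\{(v,Z_0v+Q\eta)\mid |Rv|^2-\eta^\top Q\eta\ge0\}$. The constraint is strict at $\eta=0$, $v\ne0$. By the S-lemma, a quadratic form is nonnegative under this constraint if and only if it dominates a nonnegative multiple of the constraint form. ∎

### An exact S-lemma for real perturbations

Lemma 2 leads to constraints of the form $|b(z)|\le h(z)$. We now determine the minimum of a Hermitian form under such a constraint.

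Let $\sigma$ and $h$ be Hermitian forms on $\mathbb C^r$, $r\ge2$, and let $b(z)=z^\top Bz$ with $B$ complex. Regard $\mathbb C^r$ as $\mathbb R^{2r}$. For $\omega=(\alpha,\beta)$ in the sector $\Omega=\{0\le\beta\le\alpha\}$, let $M_\omega$ be the real symmetric $2r\times2r$ matrix of the form
$$\sigma-\alpha h+\beta\operatorname{Re}b,$$
and let $\nu_1(\omega)\le\nu_2(\omega)\le\cdots$ be its eigenvalues.

Wherever $\nu_2<\nu_3$, the first two eigenvectors span a real plane $E_\omega$ that depends continuously on $\omega$. On the *axis* $\beta=0$ the matrix $M_\omega$ commutes with multiplication by $i$. There $E_\omega$ is a complex line, with *natural orientation* $(e,ie)$.

**Definition 2.** A path in $\Omega$ along which $\nu_2<\nu_3$ is *twisted* if one of the following holds:

- It is closed, and continuous transport along it reverses the orientation of $E_\omega$.
- Both its endpoints lie on the axis, and transport takes the natural orientation to the opposite of the natural one.

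**Proposition 1.** *With $\min\emptyset=+\infty$ and $\sup\emptyset=-\infty$,*
$$\min_{|z|=1,\ |b(z)|\le h(z)}\sigma(z)=\max\Big\{\sup_{\omega\in\Omega}\nu_2(\omega),\ \sup_{\gamma\ \mathrm{twisted}}\ \min_{\omega\in\gamma}\nu_3(\omega)\Big\}. \tag{4}$$

The first term is a bound of the kind used in [8]–[10]. The proposition says that twisted paths account for the whole of the remaining gap. Its proof is in the sidebar "Proof of the exact S-lemma".

### Informativity without a common storage function

For $\lambda\in\mathbb C$ and $(x,u,y)\in\mathbb C^{n+m+p}$, put $z=(x,u,\lambda x,y)$ and
$$h_\lambda(x,u,y)=z^*Jz,\qquad b_\lambda(x,u,y)=z^\top Jz.$$
Let $\mu(\lambda)$ be the right-hand side of (4) for the forms $\sigma=s(u,y)$, $h=h_\lambda$ and $b=b_\lambda$. These are computed from $S$ and the data.

**Theorem 2.** *Assume (H1) and (H2). The following statements are equivalent.*

*(a) The data are informative for individual dissipativity.*

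*(b) For all $|\lambda|\ge1$, the inequality $|b_\lambda(x,u,y)|\le h_\lambda(x,u,y)$ implies $s(u,y)\ge0$.*

*(c) The system $Z_0$ is strictly dissipative, and $\mu(\lambda)\ge0$ for all $|\lambda|=1$.*

No controllability or observability is assumed. This matters because a limit of dissipative systems need not be dissipative: consider $(A,B,C,D)=(1-\epsilon,0,1,0)$ with $s=u^2-y^2$. The next lemma shows that this cannot happen on the boundary of $\Sigma$. It is proved in the sidebar "Systems on the boundary".

**Lemma 3.** *Let $s=|u|^2-|y|^2$, and let $\Sigma$ have the form (2) with $L$ and $R$ invertible. If every interior point of $\Sigma$ is strictly dissipative, then every system in $\Sigma$ is dissipative.*

*Proof of Theorem 2.* We first make two observations.

*Strictness.* Suppose the implication in (b) holds for a given $\lambda$. Let $z=(x,u,\lambda x,y)\ne0$ lie in the complexified graph of an interior system. We claim that $s(u,y)>0$.

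The form $J$ is positive definite on the span of $\operatorname{Re}z$ and $\operatorname{Im}z$. If this span is a line, rescale $z$ to be real. In either case $J$ stays nonnegative on the span under all small real perturbations of $(u,y)$. Choose a small real $\delta$ with $s(\delta)<0$. Then
$$2s(u,y)=s((u,y)+\delta)+s((u,y)-\delta)-2s(\delta)>0.$$

*Normal form.* By (H1), there are coordinates $(u',y')\in\mathbb R^m\times\mathbb R^p$ for $(u,y)$ in which $s=|u'|^2-|y'|^2$. Suppose that $s(u,Du)\ge0$ for all $u$ and all $Z\in\Sigma$. We claim that $J$ is negative definite on $\{x=0,\ u'=0\}$.

A real vector in this subspace with $J\ge0$ lies in the graph of a consistent system. Hence $-|y'|^2\ge0$, so $u=0$ and the vector is zero. This proves the claim. Since $\operatorname{In}(J)=(n+p,0,n+m)$, completing the square now shows that the same graphs form a set (2) in the new coordinates, again with $L$ and $R$ invertible. Interior points and (strict) dissipativity are unaffected, because they depend only on graphs.

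(a)⇒(b). By Lemma 2, the vector $(x,u,\lambda x,y)$ lies in the complexified graph of a consistent system. A storage function $P$ of that system gives $s(u,y)\ge(|\lambda|^2-1)x^*Px\ge0$.

(b)⇒(c). Proposition 1 gives $\mu(\lambda)\ge0$. By strictness and Lemma 1, there is a symmetric $P$ with $\psi_P$ positive definite on the graph of $Z_0$. It remains to show $P>0$.

Apply (b) with $x=(\lambda I-A)^{-1}Bu$ and let $\lambda\to\infty$. This gives $s(u,Du)\ge0$ on $\Sigma$, so the normal form is available. Let $A'$ be the state matrix of $Z_0$ in normal form. An eigenvector of $A'$ with $|\lambda|\ge1$, together with $u'=0$, would have $s\le0$ and contradict strictness. Thus $A'$ is Schur stable. Taking $u'=0$ in $\psi_P$ gives $P-A'^\top PA'>0$, and hence $P>0$.

(c)⇒(a). By Proposition 1 and strictness, Lemma 1 applies to the interior of $\Sigma$. Since $Z_0$ admits a positive definite $P$, every interior system is strictly dissipative. By continuity, $s(u,Du)\ge0$ on $\Sigma$. We pass to the normal form and apply Lemma 3. ∎

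**Remark 1.** For strict dissipativity, (H2) can be dropped and (H1) weakened to $\rho_+(S)\le m$. Replace $L^{-1}$ by the pseudoinverse and restrict all forms to $w-Z_0v\in\operatorname{im}Q$. Lemma 2 remains valid on this subspace. Lemma 1 with $\mathcal C=\Sigma$ then shows that all consistent systems are strictly dissipative if and only if $Z_0$ is strictly dissipative and the minimum in (4) is positive for all $|\lambda|=1$.

The following construction turns a family of systems into a data set. Any set (2) with positive diagonal $L$ and $R$ arises from data satisfying (H2). To see this, take $T=n+m$ samples with $H_-=I$ and solve (1) for $\Phi$.

Now let $Z_\Delta$ be obtained by adding $c\Delta$ to one block of $Z_0$, where $c\ge1$ is fixed and $\Delta$ ranges over the contractions. Give $L$ the entry $c$ on the rows of that block, and $R$ the entry $1$ on its columns. Set all other diagonal entries equal to $\epsilon\in(0,1]$. We call the resulting $\Sigma$ the *$\epsilon$-thickening*. It contains every $Z_\Delta$, and each of its members is within $3c\epsilon$ of some $Z_\Delta$.

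**Example 1.** We show that Theorem 2 certifies data for which the LMI of [2] is infeasible, and that the twisted paths cannot be omitted from $\mu$.

Let $s=41|u|^2-|y|^2$ with $m=1$ and $p=2$. Let $g$ be the output of a shift register with input $u$ and transfer function $((1-\lambda^{-2})/2)^k$. For $\xi,\chi_1,\chi_2\in\mathbb R^2$, consider
$$\xi_{1,+}=g,\quad \xi_{2,+}=\xi_1,\quad \chi_{1,+}=\xi+d,\quad \chi_{2,+}=\chi_1,\quad y=3\chi_1-\begin{bmatrix}0&-1\\1&0\end{bmatrix}\chi_2,$$
with $d=\Delta\xi$. The state matrix is nilpotent.

At $\lambda=i$ we have $\xi=\zeta a$ with $a=(1,-i)^\top$ and $|\zeta|=|u|$. Writing $d=d_1a+d_2\bar a$, we find
$$|y|^2=8|\zeta+d_1|^2+32|d_2|^2,$$
$$|\xi|^2-|d|^2=2(|\zeta|^2-|d_1|^2-|d_2|^2),\qquad \xi^\top\xi-d^\top d=-4d_1d_2.$$
As in Lemma 2, $d=\Delta\xi$ forces $|d_1|+|d_2|\le|\zeta|$, and therefore $|y|^2\le40|u|^2$. The filter has modulus $|\sin\theta|^k$ at $\lambda=e^{i\theta}$. So for large $k$, every $Z_\Delta$ has gain below $\sqrt{41}$. By compactness, all systems in a sufficiently small thickening are strictly dissipative.

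For this thickening and $\lambda=i$, consider the real plane of vectors satisfying the state and output equations with $d_1=\zeta/3$ and $d_2=\sqrt8\,\bar\zeta/3$, where $\zeta\in\mathbb C$. Let $v'$ collect the entries of $v$ other than $\xi$. On this plane,
$$s=-\tfrac53|\zeta|^2,\qquad h_i=\epsilon^2|v'|^2,\qquad b_i=-\tfrac{4\sqrt8}{9}|\zeta|^2+\epsilon^2v'^\top v'.$$
Hence the form of $M_\omega$ is at most $-\frac53|\zeta|^2$ on the plane for every $\omega\in\Omega$, and $\sup_\Omega\nu_2<0$. Since $\mu(i)\ge0$, the value $\mu(i)$ comes from twisted paths. There is also no common storage function, because (3) would give $M_{(\alpha,0)}\ge0$.

### The role of the inertia condition

Theorem 1 shows that (H1) is irrelevant for common storage functions. For individual storage functions, it marks the boundary of tractability.

**Theorem 3.** *Consider deciding informativity for individual dissipativity from rational data, $\Phi$ and $S$, where $S$ is nonsingular and (H2) holds.*

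*(i) If $\rho_+(S)<m$, the data are never informative.*

*(ii) If $\rho_+(S)=m$, informativity is decidable in polynomial time.*

*(iii) For $\rho_+(S)=m+1$, the problem is coNP-hard, already when $m=1$.*

Part (ii) uses a theorem of Grigoriev and Pasechnik [14]. If $f$ has fixed degree and a fixed number of variables, and $q_1,\dots,q_j$ are polynomials of degree at most two, all with rational coefficients, then real solvability of $f(q_1(X),\dots,q_j(X))=0$ is decidable in polynomial time. Part (iii) follows the usual strategy of encoding a cube in the uncertainty; see [15].

*Proof.* (i) Dissipativity implies $s(u,Du)\ge0$ for all $u$. So $S$ is nonnegative on an $m$-dimensional subspace, and $\rho_+(S)\ge m$.

(ii) By homogeneity, statement (b) of Theorem 2 fails if and only if the equations
$$s+1=0,\qquad|\lambda|^2=1+t_1^2,\qquad h_\lambda=t_2^2,\qquad h_\lambda^2-|b_\lambda|^2=t_3^2$$
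have a solution with $t_1,t_2,t_3$ real. The matrix $J$ is rational and computable in polynomial time. Both $h_\lambda$ and $b_\lambda$ have degree at most two in $(\lambda,\bar\lambda)$, and their coefficients are quadratic forms in the real and imaginary parts of $(x,u,y)$. The sum of the squared residuals of the four equations therefore has the form required by [14].

(iii) Take a graph with $k\ge2$ vertices and $\ell$ edges, and an integer $1\le K\le\ell$. Deciding whether it has a cut with at least $K$ edges is NP-hard [16]. Let $g_1,\dots,g_k\in\mathbb Z^\ell$ be the columns of its signed edge–vertex incidence matrix. By convexity, the maximum of $|\sum_j\delta_jg_j|^2$ over $\delta\in[-1,1]^k$ is four times the maximum cut.

Put $\kappa=1+(4K+1)(4Kk+2\ell)$ and $\tau=\kappa k$. Let $\Theta e_i=e_{i+1}$ on $\mathbb R^k$, with indices modulo $k$. For a $k\times k$ contraction $\Delta$, define $Z_\Delta$ on states $\xi,\chi_1,\dots,\chi_k\in\mathbb R^k$ by
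$$\xi_+=\tau\Theta\xi,\quad\chi_{1,+}=\tau\Delta\xi,\quad\chi_{j+1,+}=\tau\chi_j,\quad y_1=\xi_1,\quad y_2=\sum_jg_je_j^\top\chi_j .$$
The scalar input does not enter these equations. The supply rate
$$s=u^2+(4K-1)\tau^{2k-2}y_1^2-|y_2|^2$$
is nonsingular with $\rho_+=2$.

In the coordinates $\tilde\chi_j=\chi_j-\Delta\Theta^{-j}\xi$ we have $\tilde\chi_{1,+}=0$, $\tilde\chi_{j+1,+}=\tau\tilde\chi_j$ and
$$y_2=\sum_i\xi_ic_i+\sum_jg_je_j^\top\tilde\chi_j,\qquad c_i=\sum_j\Delta_{j,i-j}\,g_j .$$

*Suppose there is a cut with at least $K$ edges.* Then some signed permutation matrix $\Delta$ gives $|c_k|^2\ge4K$. Start at $\xi=e_1$, $\tilde\chi=0$ and apply $u=0$. Then $x(k)=\tau^kx(0)$, so no nonnegative quadratic storage function decreases over these $k$ steps. The total supply is at most $(4K-1-|c_k|^2)\tau^{2k-2}<0$. Hence $Z_\Delta$ is not dissipative.

*Suppose there is no such cut.* Then $|c_i|^2\le4K-4$ for all $i$ and $\Delta$. Put $\varrho=\sum_{i<k}\xi_i^2+\sum_j|\tilde\chi_j|^2$. The Cauchy–Schwarz inequality gives $|y_2-\xi_kc_k|^2\le(4Kk+2\ell)\varrho$. Using $|a+a'|^2\le(1+\frac1{4K})|a|^2+(1+4K)|a'|^2$, we obtain
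$$|y_2|^2\le(4K-3)\xi_k^2+(\kappa-1)\varrho .$$
Define $a_k=4K-2$, $a_k'=\kappa$, and for $i<k$ set $a_i=\kappa+\tau^2a_{i+1}$ and $a_i'=\kappa+\tau^2a'_{i+1}$. Let
$$x^\top Px=\sum_{i\ge2}a_i\xi_i^2+\sum_ja_j'|\tilde\chi_j|^2 .$$
Then
$$x^\top Px-x_+^\top Px_+=(4K-2)\xi_k^2+\kappa\varrho-a_1\xi_1^2 .$$
Moreover, $a_1\le(4K-2)\tau^{2k-2}+\kappa k\tau^{2k-4}\le(4K-1)\tau^{2k-2}$. On the graph of $Z_\Delta$ we therefore have
$$\psi_P\ge u^2+\xi_k^2+\varrho\ge|v|^2/(2k+1).$$

The norms of $P$, $S$ and $Z_\Delta$ are at most $\tau^{O(k)}$, uniformly in $\Delta$. So there is an absolute integer constant $c_0$ such that, for $\epsilon=\tau^{-c_0k}$, every system within $3\tau\epsilon$ of $Z_\Delta$ is dissipative with the same $P$.

The $\epsilon$-thickening is thus given by rational data of polynomial size. These data are informative if and only if the graph has no cut with at least $K$ edges. ∎

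## Conclusions

Under the hypotheses of [2], we have characterized when all systems consistent with noisy data are dissipative, without asking them to share a storage function. The property is decidable in polynomial time. Among nonsingular supply rates, this tractability ends as soon as the number of positive eigenvalues exceeds the number of inputs, unless P = NP.

The criterion is not an LMI, and the algorithm in Theorem 3 is a complexity result rather than a practical method. When $S$ or $Q$ is singular, we have treated common storage functions (Theorem 1) and strict dissipativity (Remark 1). We have not treated nonstrict individual dissipativity in those cases.

## Sidebar: Proof of the exact S-lemma

We use Michael's selection theorem [17, Theorem 1.2] in the following form. Let $X$ be a compact metric space of dimension at most $k+1$, and let $X_0\subseteq X$ be closed. Let $\phi$ be a lower semicontinuous map from $X$ to nonempty closed subsets of a complete metric space, whose values are equi-locally $k$-connected. If $\phi(x)$ is $k$-connected for $x\notin X_0$, then every continuous selection of $\phi$ on $X_0$ extends to $X$. (To reduce this to the statement in [17], replace the values on $X_0$ by the selected points.)

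Below, the values are Grassmannians of subspaces of $\mathbb R^{2r}$. They are isometric copies of finitely many compact manifolds, so the local condition holds.

*Proof of Proposition 1.* Denote the left and right sides of (4) by $\mu_L$ and $\mu_R$.

*Step 1: $\mu_R\le\mu_L$.* We may assume that a minimizer $z$ exists. On unit vectors of the real plane $\mathbb Cz$, the form of $M_\omega$ is at most $\sigma(z)-\alpha h(z)+\beta|b(z)|\le\mu_L$. Hence $\nu_2\le\mu_L$ on $\Omega$.

Consider a path on which $\nu_3>\mu_L$. Along it, the orthogonal projection $\mathbb Cz\to E_\omega$ is injective, and so it orients $E_\omega$ continuously. On the axis the projection is complex linear and gives the natural orientation. The path is therefore not twisted.

*Step 2: an orientation.* Suppose for contradiction that $\mu_R<c'<c<\mu_L$. By compactness of the unit sphere, there is $a>0$ such that
$$\sigma(z)+a\max\{|b(z)|-h(z),0\}>c\quad\text{for all }|z|=1. \tag{5}$$
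Let $\Omega_a$ be the triangle $0\le\beta\le\alpha\le a$, and let $I_a$ be its side on the axis. We have $\nu_2<c'$ everywhere, and the relatively open set $\{\omega\in\Omega_a\mid\nu_3>c'\}$ contains no twisted path.

In each path component of this set, transport an orientation of $E_\omega$ from a base point. If the component meets the axis, take the base point there, with the natural orientation. Since there are no twisted paths, this defines a continuous orientation that is natural on the axis.

*Step 3: a field of planes.* Let $\mathcal E_\omega$ be the sum of the eigenspaces of $M_\omega$ with eigenvalues below $c$. It is lower semicontinuous in $\omega$. On the closed set $\mathcal K=\{\omega\in\Omega_a\mid\nu_3\ge c\}$ it equals $E_\omega$. Elsewhere it has dimension at least three.

On $I_a$, the space $\mathcal E_\omega$ is complex, and its complex lines form a connected set. Michael's theorem with $k=0$ selects such a line continuously on $I_a$. We orient it naturally. Together with Step 2, this gives a continuous choice of an oriented plane in $\mathcal E_\omega$ for $\omega\in\mathcal K\cup I_a$.

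The Grassmannian of oriented planes in a space of dimension at least three is connected and simply connected. So Michael's theorem with $k=1$ extends the choice to $\Omega_a$. Since $\Omega_a$ is contractible, the chosen planes have a continuous, positively oriented orthonormal frame $(e_\omega,f_\omega)$. On $I_a$ we have $f_\omega=ie_\omega$.

*Step 4: a fixed point.* Let $\mathcal D=\{(\alpha,\kappa)\in\mathbb R\times\mathbb C\mid|\kappa|\le\alpha\le a\}$. For $\kappa=\beta e^{2i\theta}$ and $\omega=(\alpha,\beta)$, define the unit vector
$$\zeta(\alpha,\kappa)=e^{-i\theta}(\cos\theta\,e_\omega+\sin\theta\,f_\omega)=\tfrac12(e_\omega-if_\omega)+\tfrac12e^{-2i\theta}(e_\omega+if_\omega).$$
The last term vanishes when $\beta=0$, so $\zeta$ is well defined and continuous on $\mathcal D$.

For fixed $z$, the function $F_z(\alpha,\kappa)=\sigma(z)-\alpha h(z)+\operatorname{Re}(\kappa b(z))$ is affine. For $\pi=(\alpha,\kappa)\in\mathcal D$, the number $F_{\zeta(\pi)}(\pi)$ is the value of the form of $M_\omega$ at $e^{i\theta}\zeta(\pi)\in\mathcal E_\omega$. Hence $F_{\zeta(\pi)}(\pi)<c$.

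Let $\operatorname{proj}$ be the nearest point projection onto the compact convex set $\mathcal D$. By Brouwer's theorem, the map $\pi\mapsto\operatorname{proj}(\pi+\nabla F_{\zeta(\pi)})$ has a fixed point $\pi^*$. This point maximizes $F_{\zeta(\pi^*)}$ over $\mathcal D$, so the maximum is less than $c$. But the maximum equals the left-hand side of (5) at $z=\zeta(\pi^*)$, which is a contradiction. ∎

## Sidebar: Systems on the boundary

For an uncontrollable system, a bound on the transfer function does not guarantee a storage function. Obstructions arise from modes on the unit circle and from lossless inputs; compare [18]. We exclude both by using the geometry of the set (2).

*Proof of Lemma 3.* Interior systems are Schur stable, and their transfer functions have norm at most one on $|\lambda|\ge1$. Fix $Z=Z_0+L\Delta R\in\Sigma$, with transfer function $G$. By continuity, $A$ has spectral radius at most one and $\|G(\lambda)\|\le1$ for $|\lambda|>1$.

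Call $\Xi$ *normal* if $\operatorname{tr}\Xi^\top(Z'-Z)\le0$ for all $Z'\in\Sigma$. If a smooth function has a local maximum over $\Sigma$ at $Z$, its gradient is normal. For normal $\Xi$, the matrix $\Delta$ maximizes the inner product with $\hat\Xi=L^\top\Xi R^\top$ over all contractions. The singular value decomposition of $\hat\Xi$ then shows that $\Lambda=\Delta^\top\hat\Xi$ is symmetric positive semidefinite and that $\hat\Xi=\Delta\Lambda$. Positive semidefinite matrices cannot cancel, which gives the following property.

(∗) *If a sum of normal matrices, or the integral of a continuous family of them, annihilates a vector on the left or on the right, then so does each term.*

*Step 1: modes on the unit circle are hidden.* Let $\Pi$ be the spectral projector of $A$ for its eigenvalues of modulus one. We show that $C\Pi=0$ and $\Pi B=0$, and may assume $\Pi\ne0$.

For $Z'$ near $Z$, let $\Pi'$ be the analytic continuation of $\Pi$, and let $(A_c,B_c,C_c)$ be the part of $Z'$ on $\operatorname{im}\Pi'$. The function $\varphi=1-(\det A_c)^2$ is smooth, depends only on $A'$, and vanishes at $Z$.

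The complementary part of $Z'$ has a transfer function that is uniformly bounded on $|\lambda|\ge1$. Hence there is a constant $\kappa$ such that $C_c(\lambda I-A_c)^{-1}B_c$ has $H_\infty$ norm below $\kappa$ for all interior $Z'$ near $Z$. By the bounded real lemma, the matrix
$$\begin{bmatrix}A_c&B_c\\C_c/\kappa&0\end{bmatrix}$$
is a contraction in a suitable basis. In that basis, all singular values of $A_c$ are at least $|\det A_c|$. So $\|B_c\|^2\le\varphi$ and $\|C_c/\kappa\|^2\le\varphi$. This gives
$$\|C'\Pi'B'\|\le\kappa\varphi,$$
which extends by continuity to all $Z'\in\Sigma$ near $Z$.

For unit vectors $a$ and $c$, both functions $\pm a^\top C'\Pi'B'c-\kappa\varphi$ therefore have a local maximum at $Z$. Their gradients are normal. The sum of the gradients is $-2\kappa\nabla\varphi$, whose input columns and output rows vanish. By (∗), the same holds for each gradient. Their $B$- and $C$-blocks are $\pm(C\Pi)^\top ac^\top$ and $\pm a(\Pi Bc)^\top$, which proves the claim.

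In particular, $CA^t$ and $A^tB$ decay exponentially.

*Step 2: lossless inputs do not interact with the initial state.* For a finitely supported input $u$ on $\mathbb Z$, let $x$ and $y$ be the response from rest. Define the costate
$$q(t)=\sum_{j\ge0}(CA^j)^\top y(t+j).$$
Call $u$ *lossless* if $\|y\|=\|u\|$. The map $u\mapsto y$ is nonexpansive, so a lossless $u$ satisfies $\langle u,\tilde u\rangle=\langle y,\tilde y\rangle$ for every input $\tilde u$ with output $\tilde y$. It follows that the lossless inputs form a shift-invariant linear space. For lossless $u$ and any $\tilde u$ supported in $t<0$, it also follows that
$$\langle u,\tilde u\rangle=\sum_{t<0}y(t)^\top\tilde y(t)+q(0)^\top\tilde x(0). \tag{6}$$

We claim that $q(0)=0$ for every lossless $u$ supported in $t\ge0$. Suppose not, and take a counterexample supported in $[0,d]$ with $d$ minimal. By (6), $q(0)$ is orthogonal to all reachable states.

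Assume first that $q(0)=\sum_{j\ge1}c_jq(j)$ for some finite sum. The input $u'=\sum_jc_ju(\cdot+j)$ is lossless, is supported in $t\le d-1$, and has costate $q(0)$ at time zero. Let $\tilde u$ be its restriction to $t<0$. Applying (6) to $u'$ and $\tilde u$ gives
$$\|\tilde u\|^2=\sum_{t<0}|\tilde y(t)|^2 .$$
Since $\|\tilde y\|\le\|\tilde u\|$, the input $\tilde u$ is lossless and $\tilde y$ vanishes for $t\ge0$. Then $u'-\tilde u$ is a counterexample supported in $[0,d-1]$, contrary to minimality.

Consequently, there is a vector $\xi$ with $\xi^\top q(0)=1$ and $\xi^\top q(j)=0$ for all $j\ge1$. Put $v(t)=(x(t),u(t))$ and $\pi(t)=(q(t+1),y(t))$, and write $\hat f(\lambda)=\sum_tf(t)\lambda^{-t}$.

Let $|\lambda|=1$ with $\lambda$ not an eigenvalue of $A$, and let $G'$ denote the transfer function of $Z'$. Since $u$ is lossless, the function $Z'\mapsto|G'(\lambda)\hat u(\lambda)|^2$ has a local maximum over $\Sigma$ at $Z$. Its derivative in the direction $\dot Z$ is
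$$2\operatorname{Re}\big(\hat y^*[\,C(\lambda I-A)^{-1}\ \ I\,]\dot Z\hat v\big)=2\operatorname{Re}(\hat\pi^*\dot Z\hat v).$$
So $\operatorname{Re}(\hat\pi\hat v^*)$ is normal. By continuity, this holds on the whole unit circle.

The mean of $\operatorname{Re}(\hat\pi\hat v^*)$ over the circle is $\sum_t\pi(t)v(t)^\top$. It is annihilated on the left by $(\xi^\top,0)$, because $v(t)=0$ for $t<0$ and $\xi^\top q(t+1)=0$ for $t\ge0$. By (∗),
$$\operatorname{Re}\big((\xi^\top,0)\hat\pi\,\hat u^*\big)=0\quad\text{on the unit circle}.$$
Here $(\xi^\top,0)\hat\pi=\lambda+O(\lambda^2)$, and $\hat u^*$ is a nonzero polynomial in $\lambda$. Their product is a nonzero series in strictly positive powers of $\lambda$, so its real part cannot vanish identically. This contradiction proves the claim.

*Step 3: a storage function.* We use the variable $\zeta=1/\lambda$. By spectral factorization [19], $I-G^*G=F^*F$ on the unit circle, where $F$ is real rational, has no poles in $|\zeta|\le1$, and has full row rank in $|\zeta|<1$. Choose a unimodular polynomial matrix $[U_1\ U_2]$ with $F[U_1\ U_2]=[F_1\ 0]$ and $F_1$ square. Then $F_1$ is invertible in $|\zeta|<1$.

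Let $u$ be finitely supported in $t\ge0$, and write $\hat u=U_1f_1+U_2f_2$ with $f_1,f_2$ polynomial. The second term is lossless, so by Step 2 it does not contribute to $q(0)$. The output of the first term has transform $GU_1F_1^{-1}F\hat u$. By Cauchy's estimate on $|\zeta|=\rho<1$, its $j$th sample has norm at most $c_\rho\rho^{-j}\|F\hat u\|_{H_2}$. Choosing $\rho$ so that $\sum_j\|CA^j\|\rho^{-j}<\infty$, we obtain a constant $c$, independent of $u$, such that
$$|q(0)|^2\le c\|F\hat u\|_{H_2}^2=c\big(\|u\|^2-\|y\|^2\big).$$
(If $I-G^*G\equiv0$, this follows directly from Step 2.)

From the initial state $x_0$, the output is $CA^tx_0+y(t)$. The energy extracted from the system is
$$\sum_{t\ge0}|CA^tx_0|^2+2x_0^\top q(0)-\big(\|u\|^2-\|y\|^2\big).$$
By the previous estimate, its supremum $V(x_0)$ over finitely supported $u$ is finite. As a finite partial supremum of a quadratic form, $V$ is a quadratic form. Taking $u=0$ shows $V\ge0$. Prepending one input sample shows
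$$V(x)\ge|Cx+Du|^2-|u|^2+V(Ax+Bu).$$
Thus $Z$ is dissipative. ∎

## Article summary

Noisy measurements determine a set of linear systems, and the data certify dissipativity when all of these systems are dissipative. Existing LMI tests require them to share a storage function. This paper removes that requirement and gives an exact frequency-domain criterion, based on an S-lemma with two multipliers and an orientation condition. Under the usual inertia condition on the supply rate, the property is decidable in polynomial time. With one additional positive eigenvalue, it is coNP-hard.
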